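# A short proof of Vince's conjecture on the average size of a connected set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vince conjectured that in a connected graph of order $n$ and minimum degree at least 3, a connected induced subgraph has on average at least $n/2$ vertices. Chen and Ma recently proved a sharp form of this conjecture. We prove their theorem, with both bounds and all equality cases, by a direct double count. The proof uses no induction and no earlier result on connected sets. It also determines the equality cases of their bound for 2-connected graphs.

## 1. Introduction

Graphs are finite and simple. A vertex set $U$ of a graph $G$ is *connected* if it is nonempty and $G[U]$ is connected. Let $G$ have order $n$, let $N(G)$ be the number of its connected sets, and let $A(G)$ be their average size. Following Chen and Ma [2], put

$$F(G)=\sum_{U\text{ connected}}(2|U|-n),\qquad\text{so that}\qquad A(G)=\frac n2+\frac{F(G)}{2N(G)}.$$

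### Previous results

Jamison [5] studied $A(G)$ for trees, and Kroeker, Mol and Oellermann [6] introduced it for general graphs. Haslegrave [3] and Vince [8] independently proved that $A(G)\ge (n+2)/3$ for every connected graph.

Vince [7] conjectured that $A(G)\ge n/2$ when $G$ is connected and has minimum degree $\delta(G)\ge3$. Partial results included the case of cographs [6], an asymptotic version for large minimum degree [4], and the bound $A(G)\ge\frac n2\bigl(1-\frac1{2^k+1}\bigr)$ for $k$-connected graphs [9].

Chen and Ma settled the conjecture with the following theorem. Let $G_{\mathrm c}$ consist of two copies of $K_4$ sharing one vertex. Let $G_{\mathrm b}$ consist of two disjoint copies of $K_4$ joined by one edge.

**Theorem 1** ([2, Theorem 1.2]). *Let $G$ be a connected graph of order $n$ with $\delta(G)\ge3$. Then $F(G)\ge n$, with equality if and only if $G\cong K_n$. If $G$ has a cut vertex, then $F(G)\ge 2n$, with equality if and only if $G\cong G_{\mathrm c}$ or $G\cong G_{\mathrm b}$.*

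To our knowledge, theirs is the only previous proof. It has four stages.

1. The 2-connected case is proved by induction. One contracts an edge found by a minimality argument and applies the rooted average bound of [3, 8].
2. The connected sets containing a root are counted by a four-case induction that uses $st$-numberings.
3. Haslegrave's inequality for $(S,H)$-connected sets is strengthened by a simultaneous induction on two inequalities.
4. A final induction splits the graph at a cut vertex or cut edge, and restores the minimum degree on each side by adding a twin vertex.

### What is new

We give a new proof of Theorem 1 from one identity and two short lemmas. Lemma 3, a double count, replaces stage 1 and makes stages 3 and 4 unnecessary. Lemma 4 is the part of stage 2 ([2, Lemma 3.3]) that we need, and we prove it by listing the required sets. The only outside facts used are the basic properties of blocks.

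Along the way we prove the following. Its inequality is [2, Theorem 1.1], and the full list of equality cases is new.

**Theorem 2.** *If $G$ is 2-connected of order $n$, then $F(G)\ge n$. Equality holds if and only if $G$ is a complete graph, a cycle, or $K_4$ minus an edge.*

The proof also improves the bound $2n$ in Theorem 1 to $\ell n$, where $\ell$ is the number of end-blocks. We do not treat the further results [2, Theorems 1.3 and 1.4].

The idea of extending a connected set along a shortest path is used in [3, 8]. An expression like the summand in (2) below appears in [2, Section 3.3].

### Notation

From now on $G$ is connected, with vertex set $V$ and order $n$. We identify components and blocks with their vertex sets. We write $U+x=U\cup\{x\}$ and $U-x=U\setminus\{x\}$. The *boundary* $\partial U$ is the set of vertices outside $U$ that have a neighbor in $U$.

## 2. The double count

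Since $2|U|-n=|U|-|V\setminus U|$, we have

$$F(G)=\#\{(W,x): W\text{ connected},\ x\in W\}-\#\{(U,v): U\text{ connected},\ v\notin U\}.$$

The map $(U,v)\mapsto(U+v,v)$ is a bijection from the pairs of the second kind with $v\in\partial U$ to the pairs of the first kind with $W-x$ connected. Cancel these. What remains are the $n$ pairs $(\{x\},x)$ and two other types:

- *cut pairs* $(W,x)$, where $W$ is connected and $x$ is a cut vertex of $G[W]$;
- *far pairs* $(U,v)$, where $U$ is connected and $v\notin U\cup\partial U$.

Therefore

$$F(G)=n+\#\{\text{cut pairs}\}-\#\{\text{far pairs}\}.\tag{1}$$

Call a cut pair $(W,x)$ *split* if $W-x$ meets more than one component of $G-x$. Call a far pair $(U,v)$ *split* if $U$ and $v$ lie in different components of $G-x$ for some $x\in\partial U$. All other cut pairs and far pairs are *plain*. If $G$ has no cut vertex, all of them are plain.

**Lemma 3.** *There are at least as many plain cut pairs as plain far pairs.*

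*Proof.* *Link* a plain far pair $(U,v)$ to a plain cut pair $(W,x)$ if

$$U\text{ is a component of }G[W-x]\quad\text{and}\quad G[W\setminus U]\text{ is a path with ends }x\text{ and }v.$$

*Each plain cut pair $(W,x)$ has at most two links.* If it has a link, then $G[W-x]$ has exactly two components. So there are at most two choices for $U$. The set $U$ determines $v$ as the other end of the path $G[W\setminus U]$.

*Each plain far pair $(U,v)$ has at least two links.* The set $U$ is a component of $G-\partial U$, and $v$ lies in another component $K$. We have $\partial K\subseteq\partial U$, and $\partial K\neq\varnothing$ because $G$ is connected. If $\partial K=\{x\}$, then $K$ is a component of $G-x$, so $(U,v)$ is split. Hence $|\partial K|\ge2$.

For each $x\in\partial K$, let $P$ be the vertex set of a shortest $x$–$v$ path in $G[K+x]$, and put $W=U\cup P$. Then $W$ is connected, $G[P]$ is a path, and the components of $G[W-x]$ are $U$ and $P-x$. These lie in the same component of $G-x$, because $v\in P-x$ and $(U,v)$ is plain. So $(W,x)$ is a plain cut pair linked to $(U,v)$.

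Counting the links from both sides proves the lemma. ∎

## 3. Graphs without a cut vertex

*Proof of Theorem 2.* All cut pairs and far pairs are plain, so (1) and Lemma 3 give $F(G)\ge n$.

In a complete graph or a cycle, the complement of every connected set other than $V$ is connected. The contributions of complementary sets to $F$ cancel, and $V$ contributes $n$, so $F=n$. Deleting an edge of $K_4$ destroys just one connected set, whose contribution is $2\cdot2-4=0$. Thus all the listed graphs attain equality.

Conversely, suppose that $F(G)=n$. Then every cut pair and every far pair has exactly two links. This has two consequences.

**(a)** *For every cut pair $(W,x)$, the graph $G[W]$ is a path.* Indeed, each of the two components of $G[W-x]$ induces, together with $x$, a path ending at $x$.

**(b)** *Two nonadjacent vertices $p,q$ have at most two common neighbors.* Indeed, each common neighbor $x$ gives a link from $(\{p\},q)$ to $(\{p,x,q\},x)$.

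Assume that $G$ is neither complete nor a cycle, and let $x$ be a vertex of maximum degree. Its degree is at least 3. It has two nonadjacent neighbors $p,q$. Otherwise $x$ and its neighbors would form a clique, no edge could leave this clique by the choice of $x$, and $G$ would be complete.

Let $y$ be any other neighbor of $x$. The set $\{x,p,q,y\}$ does not induce a path, so $\{p,q,y\}$ is connected by (a). Thus $y$ is a common neighbor of $p$ and $q$, and by (b) there is only one such $y$. So the maximum degree is 3, and neither $x$ nor $y$ has a neighbor outside $\{x,p,q,y\}$.

If $p$ had a neighbor $z$ outside this set, then $(\{p,x,y,z\},p)$ would be a cut pair violating (a). The same holds for $q$. Hence $V=\{x,p,q,y\}$, and $G$ is $K_4$ minus the edge $pq$. ∎

## 4. Graphs with a cut vertex

It remains to count the split pairs. A *branch at $x$* is a component $C$ of $G-x$, where $x$ is a cut vertex of $G$. The branch determines $x$, since $\partial C=\{x\}$. Define

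$$a(C)=\#\{X:\ \varnothing\ne X\subseteq C,\ X+x\text{ is connected}\},\qquad s(C)=a(C)-2|C|.$$

**Lemma 4.** *Suppose that $\delta(G)\ge3$. Let $C$ be a branch at $x$, and let $H=G[C+x]$. Then $s(C)\ge0$. If $H$ is 2-connected, then $s(C)\ge1$, with equality only if $H\cong K_4$.*

*Proof.* Take all boundaries in $H$. The graph $H$ has exactly $a(C)+1$ connected sets containing $x$. Among them are the following.

- For each $v\in C$, take the vertex set $P_v$ of a shortest $x$–$v$ path. It determines $v$ as its vertex farthest from $x$. Since $v$ has at least three neighbors in $H$ and only one in $P_v$, we have $|\partial P_v|\ge2$.
- For each $v\in C$, take the component of $H-v$ containing $x$. Its boundary is $\{v\}$.
- Take $C+x$ itself. Its boundary is empty.

These $2|C|+1$ sets are distinct, so $s(C)\ge0$.

Now let $H$ be 2-connected. Then every nonempty set that omits at least two vertices of $H$ has at least two boundary vertices. Such a set is not on the list unless it is some $P_v$, and each $P_v$ contains exactly one neighbor of $x$.

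Hence $\{x\}$ is not on the list, and $s(C)\ge1$. If $H$ has at least five vertices, then the set consisting of $x$ and two of its neighbors is not on the list either, and $s(C)\ge2$. If $H$ has at most four vertices, the degree condition on $C$ forces $H\cong K_4$. ∎

*Proof of Theorem 1.* If $G$ has no cut vertex, apply Theorem 2, noting that cycles and $K_4$ minus an edge have minimum degree 2. So assume that $G$ has a cut vertex. Since $2n>n$, it suffices to prove the second assertion of the theorem.

Below, $\sum_{\{C,D\}}$ runs over the unordered pairs of distinct branches at a common vertex $x$.

If $X\subseteq C$ and $Y\subseteq D$ are counted by $a(C)$ and $a(D)$, then $((X\cup Y)+x,\,x)$ is a split cut pair. Different choices give different pairs, so there are at least $\sum_{\{C,D\}}a(C)a(D)$ split cut pairs.

For every split far pair $(U,v)$, there are distinct branches $C,D$ at some vertex $x$ such that $U\subseteq C$, the set $U+x$ is connected, and $v\in D$. So there are at most $\sum_{\{C,D\}}\bigl(a(C)|D|+a(D)|C|\bigr)$ split far pairs.

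By (1) and Lemma 3,

$$F(G)\ge n+\sum_{\{C,D\}}\Bigl(a(C)a(D)-a(C)|D|-a(D)|C|\Bigr).\tag{2}$$

The summand equals $s(C)|D|+s(D)|C|+s(C)s(D)$. For a fixed branch $C$, the other branches at the same vertex have total size $n-1-|C|$. Hence

$$F(G)\ge n+\sum_{C}s(C)\,(n-1-|C|)+\sum_{\{C,D\}}s(C)s(D),\tag{3}$$

where the first sum runs over all branches. Every term is nonnegative by Lemma 4, which already proves Vince's conjecture.

**The bound $2n$.** A connected graph with a cut vertex has at least two *end-blocks*, that is, blocks containing exactly one cut vertex. They are the leaves of its block tree [1, Chapter 5]. Take two end-blocks $B_1,B_2$, with cut vertices $x_1,x_2$.

Then $C_i=B_i-x_i$ is a branch at $x_i$. Since $\delta(G)\ge3$, the block $B_i$ is not a single edge, so it is 2-connected. By Lemma 4, $s_i:=s(C_i)\ge1$.

If $x_1\ne x_2$, the two blocks are disjoint. If $x_1=x_2$, they share just that vertex, and the last sum in (3) contains the term $s_1s_2\ge1$. In both cases that sum is at least $|B_1\cap B_2|$. Therefore

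$$\begin{aligned}F(G)&\ge n+s_1(n-|B_1|)+s_2(n-|B_2|)+|B_1\cap B_2|\\&\ge 3n-|B_1\cup B_2|\\&\ge 2n.\end{aligned}\tag{4}$$

**Equality.** Suppose that $F(G)=2n$. Since $|B_i|<n$, equality in (4) forces $s_1=s_2=1$ and $B_1\cup B_2=V$. By Lemma 4, both blocks are copies of $K_4$. If $x_1=x_2$, then $G\cong G_{\mathrm c}$. Otherwise $x_1x_2$ is the only possible edge between the blocks. It is present because $G$ is connected, so $G\cong G_{\mathrm b}$.

Conversely, $G_{\mathrm c}$ has 64 connected sets containing its cut vertex, of total size 256. It has 14 others, of total size 24. Thus

$$F(G_{\mathrm c})=2\cdot280-7\cdot78=14=2\cdot7.$$

The graph $G_{\mathrm b}$ has 64 connected sets containing both ends of its cut edge, of total size 320. It has 30 others, of total size 64. Thus

$$F(G_{\mathrm b})=2\cdot384-8\cdot94=16=2\cdot8.$$

Both graphs attain equality. ∎

**Remark.** Suppose that $G$ has a cut vertex and $\delta(G)\ge3$. Keeping in (3) the terms from all the end-blocks $B_1,\dots,B_\ell$ gives

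$$F(G)\ge n+\sum_{i}(n-|B_i|)+\sum_{i<j}|B_i\cap B_j|\ge(\ell+1)n-\Bigl|\bigcup_i B_i\Bigr|\ge\ell n.$$
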